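# When do two quadruples of torsion points have the same cross-ratio?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolov and Fu classified the quadruples of torsion points of a variable elliptic curve whose cross-ratio is constant. We show that in all other cases the cross-ratio determines the quadruple, up to a Weyl group symmetry, two explicit identities, and an effectively computable finite set of exceptions. If the group generated by the points does not contain the full 2-torsion, only the Weyl group symmetry occurs. We deduce that a birationality conjecture of Bogomolov, Fu and Tschinkel fails at every level $n\ge4$, but holds up to bounded degree.

## 1. Introduction

Let $V=(\mathbb Q/\mathbb Z)^2$. For $v=(r,\theta)\in V$ put $\wp_v(\tau)=\wp(r\tau+\theta;\mathbb Z\tau+\mathbb Z)$, with $\wp_0=\infty$. A *quadruple* is an ordered tuple $S=(a,b,c,d)$ of points that are distinct up to sign. Put
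$$\lambda_S=\frac{(\wp_a-\wp_c)(\wp_b-\wp_d)}{(\wp_a-\wp_d)(\wp_b-\wp_c)},\qquad \mu_S=\frac{(\lambda_S^2-\lambda_S+1)^3}{\lambda_S^2(\lambda_S-1)^2}.$$
The function $\mu_S$ depends only on the underlying set $\bar S\subset V/\pm1$. For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ we have $\lambda_S(\gamma\tau)=\lambda_{S\gamma}(\tau)$. Hence the stabilizer $\Gamma_S$ of $\bar S$ in $\mathrm{SL}_2(\mathbb Z)$ is contained in the stabilizer $\Delta_S$ of $\mu_S$.

### Previous results

Bogomolov and Fu [BF, Theorem 1] proved that $\lambda_S$ is constant exactly when $\bar S$ lies in one of two explicit infinite series or nine further orbits. Each such $S$ contains a point of order divisible by 2 or 3.

Bogomolov, Fu and Tschinkel conjectured that $\Gamma_S=\Delta_S$ for all but finitely many orbits ([BFT, Conjecture 4], restated in [BF, §6]). Equality means that $\mu_S$ and $j$ generate the function field of $X(\Gamma_S)$. The substantive case is that of nonconstant $\mu_S$, and [BF] gives one exception, of level 5.

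Ishii [I] treated the quadruples $(0,a+b,a,b)$, where $a,b$ is a basis of $V[N]$. He showed that $\lambda_S$ and $j$ generate the function field of $X(N)$ for $N\ne6$, and found an exceptional identity for $N=6$. Brunault [Br] expressed every $\lambda_S$ through Siegel units and used these functions in $K$-theory. I know of no earlier classification of the equalities $\lambda_S=\lambda_{S'}$ between nonconstant cross-ratios.

### New results

Call two quadruples *equivalent*, $S\sim S'$, if they are connected by sign changes of single points and by *Regge transformations*
$$(a,b,c,d)\mapsto(z-a,z-b,z-c,z-d),\qquad 2z=a+b+c+d.$$
Throughout, $T,T',T''$ are the points of order 2 in any order, $2Q=T$, and $Q'=Q+T'$. We define two further *moves*:
$$(Q,\ b,\ a,\ a+T)\ \longleftrightarrow\ (Q',\ a,\ b,\ b+T),\tag{I}$$
$$(a,\ b,\ b+2a,\ b-2a)\ \longleftrightarrow\ (Q',\ Q+2a,\ Q+b-a,\ Q-b-a).\tag{II}$$
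Both sides must be quadruples, and the same permutation may be applied to both sides.

The theorem of [BF] describes the fibres of $S\mapsto\lambda_S$ over the constants. We describe the remaining fibres.

**Theorem 1.** There is an effectively computable finite set $\mathcal E$ of pairs of quadruples with the following property. Suppose that $\lambda_S$ is nonconstant and $(S,S')\notin\mathcal E$. Then $\lambda_S=\lambda_{S'}$ if and only if $S'$ is obtained from $S$ by equivalences, at most one move (I), and at most two moves (II).

**Theorem 2.** Suppose that $\lambda_S$ is nonconstant and that the points of $S$ and $S'$ generate a group not containing $V[2]$, for example a cyclic group or a group of odd order. Then $\lambda_S=\lambda_{S'}$ if and only if $S\sim S'$.

**Corollary 3.**

(a) For every $n\ge4$, the quadruple $S=\frac1n\big((1,0),(-2,0),(2,3),(1,-1)\big)$ has nonconstant $\mu_S$ and $\Gamma_S\neq\Delta_S$. Thus [BFT, Conjecture 4] is false even for nonconstant $\mu_S$.

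(b) There is an effectively computable absolute constant $C$ such that each nonconstant function equals $\mu_S$ for at most $C$ sets $\bar S$. In particular, $[\Delta_S:\Gamma_S]\le C$ for every $S$ outside the list of [BF].

(c) If the points of $S$ have odd order and $\mu_S$ is nonconstant, then $[\Delta_S:\Gamma_S]\le3$. This bound is attained at every odd level $n\ge5$.

**Corollary 4.** If a subgroup $H\subset V$ has finite order $h$ prime to 6, then the quadruples in $H$ give exactly $(h^2-1)(h^2-25)/192$ distinct functions $\lambda_S$.

Section 7 shows that neither move can be omitted and that $\mathcal E$ cannot be empty. It also extends the results to every characteristic, for torsion of order prime to the characteristic. I have not computed $\mathcal E$.

The Regge invariance follows at once from Weierstrass's classical $\sigma$-formula; see [R] for Regge symmetry and Weyl groups in a related setting. Orders at cusps are used as in [BF]. Lemma 10 is a variant of the independence arguments for Siegel units in [KL].

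## 2. Frames

In this section the points lie in a group $G=V\oplus\mathbb Q^r$ with $r\ge0$. Quadruples, equivalence and moves are defined as before. We identify $\mathbb Z[G]$ with the finitely supported functions $G\to\mathbb Z$, and write
$$\langle x_1,\dots,x_n\rangle=\sum_i\big([x_i]+[-x_i]\big).$$
The *frames* of $S=(a,b,c,d)$ are
$$X_1=\langle a\pm b,\ c\pm d\rangle,\qquad X_2=\langle a\pm c,\ b\pm d\rangle,\qquad X_3=\langle a\pm d,\ b\pm c\rangle.$$
Each has mass 8. We write $x\in X_k$, and call $x$ an *entry*, if $X_k(x)>0$. A tuple is a quadruple exactly when all its entries are nonzero. Permuting $b,c,d$ permutes the frames, so the statements below hold with the frames in any order.

The *coordinates* of $S$ are
$$(u_1,u_2,u_3,u_4;s)=(a+b,\ a-b,\ c+d,\ c-d;\ a+c).$$
They satisfy $2s=\sum u_i$ and determine $S$ up to translation by $V[2]$. With $u_I=\sum_{i\in I}u_i$ we have
$$X_1=\langle u_1,\dots,u_4\rangle,\qquad X_2=\sum_{|I|\text{ even}}[s-u_I],\qquad X_3=\langle s-u_1,\dots,s-u_4\rangle,$$
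and therefore
$$X_2\pm X_3=[s]\prod_{i=1}^4\big(1\pm[-u_i]\big).\tag{1}$$
The *flip at $i$* replaces $u_i$ by $-u_i$ and $s$ by $s-u_i$. It fixes $X_1$ and exchanges $X_2$ with $X_3$. The permutations of the $u_i$ and the products of an even number of flips generate the Weyl group $W$ of type $D_4$, of order 192.

**Lemma 5.** Two quadruples are equivalent if and only if their coordinates lie in the same $W$-orbit. In particular, equivalent quadruples have the same frames.

*Proof.* Translation by $T$ is a product of two Regge transformations, with parameters $z$ and $z+T$. The sign changes of $b$ and $d$ act on coordinates as $(12)$ and $(34)$. Those of $a$ and $c$ act as the same transpositions combined with flips at both indices. A Regge transformation followed by all four sign changes acts as $(13)$ combined with flips at 1 and 3. These reflections generate $W$. ∎

**Lemma 6.** If $y\in X_2\cap X_3$, there are $w_1,w_2,w_3$ with sum zero such that
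$$X_1=\langle 2y,w_1,w_2,w_3\rangle,\quad X_2=\langle y\rangle+\sum_i\langle y+w_i\rangle,\quad X_3=\langle y\rangle+\sum_i\langle y-w_i\rangle.$$
Moreover:

(a) $y\in X_1$ if and only if $3y=0$.

(b) If $4y\ne0$, $t\in V[2]$, and $y+t$ occurs in both $X_2-\langle y\rangle$ and $X_3-\langle y\rangle$, then $t$ is one of the $w_i$. In particular, $t\neq0$.

*Proof.* After an even number of flips, $s=y$. Then $s-u_i=\pm y$ for some $i$, so $u_i=2y$. Let the $w_j$ be the other three $u_j$. This gives the formulas.

Part (a) follows because $w_i\ne\pm y$. If (b) failed, we would have $w_i=t-2y$ and $w_j=t+2y$ with $i\ne j$. The third $w$ would then be zero, which is impossible. ∎

Let $\{k,l,m\}=\{1,2,3\}$. The tuple
$$A(y_1,y_2,y_3)=(Q',\ Q+y_1,\ Q+y_2,\ Q+y_3)$$
has frames
$$X_k=\langle y_k+T',\ y_k+T'',\ y_l+y_m+T,\ y_l-y_m\rangle.\tag{2}$$

**Lemma 7.** Suppose that $4y\ne0$ and $y+T',\,y+T''\in X_1$. Then $S\sim A(y,g,h)$ for some $g,h$. If also $y+T\in X_1$, we can take $y+g+h=0$.

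*Proof.* By Lemma 5 we can arrange $u_1=y+T''$ and $u_2=T'-y$, and in the second case also $u_3=T-y$. A flip at 4 corrects the parity if needed. These are then the coordinates of $A(y,g,h)$, with $g=s+T''$ and $h=u_3-g+T$. ∎

### Frames of the moves

Put
$$R(y)=\langle y,\ y+T,\ y+T',\ y+T''\rangle-\langle 2y\rangle.$$

In (I), write $a=Q+y$ and $b=Q+v$. The right side is $A(y,v,v+T)$. The left side has frames
$$\langle 2y,T,v,v+T\rangle,\quad\langle y,y+T,y+v,y-v+T\rangle,\quad\langle y,y+T,y-v,y+v+T\rangle.\tag{3}$$
With $D=\langle y,y+T\rangle-\langle v+T',v+T''\rangle$, the three differences of frames, left minus right, are
$$D-R(y)+R(v),\qquad D,\qquad D.\tag{4}$$

In (II), write $(y_1,y_2,y_3)=(2a,\,b-a,\,-b-a)$. Every triple with sum zero has this form. The right side is $A(y_1,y_2,y_3)$. The left side, which we denote by $B(y_1,y_2,y_3)$, has frames
$$X_k(B)=\langle 2y_k,\ y_l,\ y_m,\ y_l-y_m\rangle=X_k(A)+\langle y_1,y_2,y_3\rangle-R(y_k).\tag{5}$$

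### Comparing two quadruples

For quadruples $S,S'$ with frames $X_k,X_k'$, put
$$m_{kl}=(X_k-X_k')-(X_l-X_l').$$
This function is even and has sum zero. Its positive and negative parts have mass at most 16.

Suppose that the $m_{kl}(y)$ are not all zero. Then one of the three numbers $(X_k-X_k')(y)$ is strictly largest or strictly smallest. After permuting the frames and possibly exchanging $S$ with $S'$, we have $m_{12}(y)>0$ and $m_{13}(y)>0$. We call this *normalizing at $y$*. These two inequalities imply:
$$\text{either } y\in X_1,\quad\text{or}\quad X_2'(y)>X_1'(y)\ \text{ and }\ X_3'(y)>X_1'(y).\tag{6}$$

## 3. The identities and the orders at cusps

We use the following observation twice.

(∗) If $f$ is nonconstant and both $g/f$ and $(1-g)/(1-f)$ are constant, then $g=f$.

**Lemma 8.** Equivalences and the moves (I), (II) preserve $\lambda_S$.

*Proof.* Fix $E=\mathbb C/(\mathbb Z\tau+\mathbb Z)$. The formula $\wp(a)-\wp(b)=-\sigma(a+b)\sigma(a-b)/\big(\sigma(a)^2\sigma(b)^2\big)$ gives
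$$\lambda=\frac{\sigma(a+c)\sigma(a-c)\sigma(b+d)\sigma(b-d)}{\sigma(a+d)\sigma(a-d)\sigma(b+c)\sigma(b-c)}.\tag{7}$$
Exchanging $b$ and $c$ gives $1-\lambda$. Sign changes clearly preserve $\lambda$. For a Regge transformation, choose lifts to $\mathbb C$ with $2z=a+b+c+d$. The numerator and denominator of (7) are then unchanged.

Translation by $T$ induces an involution of $E/\pm1$ fixing the images of $Q$ and $Q'$. Choose a coordinate $x$ with $x(Q)=0$ and $x(Q')=\infty$, so that this involution is $x\mapsto-x$. The map $x\mapsto x(a)x(b)/x$ carries the left side of (I) to the right side.

For (II), regard both cross-ratios as functions of $(a,b)\in E^2$. For either side, let $D_k$ be the sum of the divisors $\{w=0\}$ over the four listed entries $w$ of $X_k$. By (7), $\lambda$ has divisor $D_2-D_3$ and $1-\lambda$ has divisor $D_1-D_3$. We have $\{2y=0\}=\sum_{t\in E[2]}\{y+t=0\}$, so (5) shows that these differences agree for the two sides. The curve $y_1=y_3$ occurs only in $D_2$, so $\lambda$ is nonconstant on $E^2$. Now apply (∗). ∎

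Characters take values in $\mathbb Q/\mathbb Z$. Put $e(x)=\exp(2\pi ix)$ and $\hat m(\chi)=\sum_v m(v)e(\chi(v))$. A character of $V[N]$ is *primitive* if it is nontrivial on $V[p]$ for each prime $p\mid N$. These characters are the restrictions of the maps sending $v$ to the first coordinate of $v\gamma$, for $\gamma\in \mathrm{SL}_2(\mathbb Z)$.

Call an even function $m$ supported on $V[N]$ *null* if
$$\sum_{k\ge1}k^{-2}\,\hat m(k\chi)=0\quad\text{for every primitive }\chi.\tag{8}$$
This does not depend on $N$. Let $B_2$ be the periodic function equal to $x^2-x+\frac16$ on $[0,1]$. By its Fourier series, (8) is equivalent to $\sum_vm(v)B_2(\chi(v))=0$.

**Lemma 9.** If $\lambda_S=\lambda_{S'}$, then all $m_{kl}$ are null. The converse holds when $\lambda_S$ is nonconstant. If two frames of $S$ are equal, then $\lambda_S$ is constant.

*Proof.* Put $q=e(\tau)$, $z_{(r,\theta)}=e(\theta)q^r$, and
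$$\Theta(z)=(1-z)\prod_{n\ge1}\frac{(1-q^nz)(1-q^n/z)}{(1-q^n)^2}.$$
By [S, Proposition V.1.3], $\wp_a-\wp_b$ is a nonzero constant multiple of
$$z_b\,\Theta(z_az_b)\Theta(z_a/z_b)\big/\big(\Theta(z_a)^2\Theta(z_b)^2\big).$$
Choose signs so that the first coordinates $r,r'$ of $a,b$ lie in $[0,\frac12]$. The order in $q$ of this expression is
$$\min(r,r')=\tfrac12B_2(r+r')+\tfrac12B_2(r-r')-B_2(r)-B_2(r')+\tfrac16.$$
Factors involving $\wp_0$ are omitted from the cross-ratio, which agrees with $\min(0,r)=0$.

Thus, if $\chi$ corresponds to $\gamma$, the order of $\lambda_S(\gamma\tau)$ is
$$\tfrac14\sum_v(X_2-X_3)(v)B_2(\chi(v)).$$
The same holds for $1-\lambda_S$ with $X_1-X_3$. Both are modular functions whose zeros and poles lie at cusps, so these orders determine them up to constant factors. The assertions follow, using (∗). ∎

## 4. Proof of Theorem 2

**Lemma 10.** Let $m$ be null. Let $n>1$ be maximal under divisibility among the orders of points in its support, and let $v$ have order $n$. For each prime $p\mid n$, choose $t_p\in V[p]$ such that $v+t_p$ has order $n$. Then
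$$\sum_{I}(-1)^{|I|}\,m\Big(v+\sum_{p\in I}t_p\Big)=0,\tag{9}$$
where $I$ runs over the sets of primes dividing $n$.

*Proof.* Choose an automorphism $\gamma_p$ of $V$ that sends $v$ to $v+t_p$ and is the identity on $V[n/p]$ and on the prime-to-$p$ part. If $p\,\|\,n$, it exists because $\mathrm{GL}_2(\mathbb F_p)$ is transitive on nonzero vectors. If $p^j\,\|\,n$ with $j\ge2$, extend the $p$-component of $v$ to a basis of $V[p^j]$, add $t_p$ to that basis vector, and lift to $\mathrm{GL}_2(\mathbb Z_p)$.

The $\gamma_p$ commute and permute the primitive characters. So, with $\gamma_I=\prod_{p\in I}\gamma_p$, the function $f(x)=\sum_I(-1)^{|I|}m(\gamma_Ix)$ is null. A point whose order is not divisible by $n$ is fixed by some $\gamma_p$. By maximality of $n$, it follows that $f$ is supported on points of order $n$.

Since $(\gamma_p-1)V[n]\subset V[p]$, a character of $V[n]$ that is trivial on $V[p]$ is fixed by $\gamma_p$. Hence $\hat f$ vanishes at all imprimitive characters. Applying (8) at a primitive character where $|\hat f|$ is largest gives
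$$\max|\hat f|\le(\zeta(2)-1)\max|\hat f|.$$
Thus $f=0$, and $f(v)=0$ is (9). ∎

For the rest of this section, $H\subset V$ is a finite subgroup not containing $V[2]$. Its 2-part is cyclic.

**Lemma 11.** Let $m$ be null and supported on $H\setminus\{0\}$, with positive and negative parts of mass at most 16. Suppose that $m(v)\ne0$ and that the order $n$ of $v$ is maximal as in Lemma 10. Then $3\mid n$, and $m$ is constant on the set $\Phi(v)$ of points of order $n$ in $v+V[3]$.

*Proof.* There are at least $p^2-1$ choices for each $t_p$. If $2\mid n$, choose $t_2\notin H$. For $p\ge7$, choose $t_p$ so that the $p$-component of $v+t_p$ differs from those of the at most 32 points in the support. All terms of (9) involving these primes vanish.

If neither 3 nor 5 divides $n$, we get $m(v)=0$. If only 5 does, then $m$ equals $m(v)$ at 24 or more points. Both are impossible. If only 3 does, we get the assertion.

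If $15\mid n$, consider the matrix with entries $m(v+t_3+t_5)$. It has at least 8 rows and at least 24 columns. By (9), any two rows differ by a constant. In some row the absolute values sum to at most 4. A different row would have a sum of absolute value at least 20, which is impossible. So all rows are equal. ∎

**Lemma 12.** Let $K$ be a finite abelian group with two generators and cyclic 2-part. Let $u_1,\dots,u_4\in K$ be nonzero. Suppose that every character injective on the 2-part kills some $u_i$. Then the $u_i$ generate four distinct subgroups of order 3.

*Proof.* Choose a multiple $z_i$ of $u_i$ of prime order, different from 3 if possible. A vector space over $\mathbb F_p$ is not a union of $p$ proper subspaces. Working prime by prime, we therefore find a character that is injective on the 2-part and kills no $z_i$, unless the $z_i$ span four distinct lines of $K[3]$.

In that case all $u_i$ have 3-power order. A character of the 3-part that kills $z_i$ but not $K[3]$ kills no $u_j$ with $j\ne i$, so it kills $u_i$. Such characters generate the annihilator of $z_i$, since they form the complement of a proper subgroup. Hence $u_i\in\mathbb Zz_i$. ∎

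Now let $S,S'$ be quadruples in $H$ with $\lambda_S=\lambda_{S'}$ nonconstant. By Lemma 9, all $m_{kl}$ are null, and neither quadruple has two equal frames. Let $P$ be the indicator function of the eight points of order 3. If $H$ has a point of order 2, call it $T$.

**Step 1: all $m_{kl}$ vanish.** Suppose not, and choose $v$ of maximal order in the union of their supports. By Lemma 11, all $m_{kl}$ are constant on $\Phi(v)$, which has at least eight points. Normalize at $v$.

If $6v\ne0$, then $\Phi(v)$ is disjoint from its negative. At most four of its points lie in $X_1$. By (6), at least four lie in $X_2'\cap X_3'$, which forces $X_2'=X_3'$. This is excluded, so all $m_{kl}$ are supported on $V[6]$.

The identity $\sum_{j=0}^2B_2(x+j/3)=\frac13B_2(3x)$ shows that $[T]P$ is null. Apply Lemma 11 to the points of order 6, subtract the resulting multiple of $[T]P$, and apply it again. We obtain
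$$m_{kl}=\alpha_{kl}[T]P+\beta_{kl}P,$$
with no first term if $|H|$ is odd. Since $m_{kl}$ has sum zero, some $\beta_{kl}$ is nonzero. Normalize again, so that $\beta_{12},\beta_{13}>0$.

Suppose that a point $t$ of order 3 is not in $X_1$. By (6) it lies in $X_2'\cap X_3'$, and hence in $X_1'$ by Lemma 6(a). Then (6) gives $X_2'(t),X_3'(t)\ge2$, contradicting Lemma 6(b). So $X_1=P$. Every character then kills some $u_i$, and (1) gives $X_2=X_3$, a contradiction.

**Step 2: $X_k=X_k'$ for all $k$.** By Step 1, $D=X_k-X_k'$ is independent of $k$. A point of its support lies in all three frames of $S$ or of $S'$, so it has order 3 by Lemma 6(a).

Suppose $D\ne0$. Choose $t,t'$ with $D(t)>0>D(t')$. They form a basis of $V[3]$. Lemma 6 gives
$$X_1+X_2+X_3=3\langle t\rangle+Y,\qquad Y=\sum_i\langle w_i,\ w_i+t,\ w_i-t\rangle.$$
Define $w_i'$ and $Y'$ in the same way from $S'$ and $t'$. Then
$$3D=3\langle t\rangle-3\langle t'\rangle+Y-Y'.$$

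The function $Y$ is invariant under translation by $t$ and vanishes at $0$, so $Y(t)=0$. Now $D(t)\ge1$ forces $Y'(t)=0$. Since $Y'$ is even, invariant under $t'$, and zero at $0$, it vanishes on $V[3]$. The same holds for $Y$. Therefore $Y=Y'$, and this function is invariant under $V[3]$.

As $Y$ has mass 18, it is a sum of two nonzero cosets of $V[3]$. It is even, and $H/V[3]$ has at most one element of order 2, so these cosets are $\pm w_1+V[3]$. The relation $\sum w_i=0$ then forces $w_1,w_2,w_3$ to have the same class in $H/V[3]$, and this class has order 3. The same holds for the $w_i'$. After negating $t'$ and all $w_i'$ if necessary, the two classes agree.

Compare the first two frames on $w_1+V[3]$. We get $U:=\sum[w_i]=\sum[w_i']$ and $[t]U=[t']U$. Thus the $w_i$ form a coset of $\mathbb Z(t-t')$. Their sum is then $3w_1\neq0$, a contradiction.

**Step 3: $S\sim S'$.** Suppose not. Let $(u;s)$ be the coordinates of $S$. Since $X_1=X_1'$, a permutation and some flips carry the coordinates of $S'$ to $(u;s+t)$, where $t\in H$ and $2t=0$.

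If the number of flips is even, then $t\ne0$ and $(1-[t])(X_2-X_3)=0$. By (1) and Lemma 12, $X_1=P$.

If the number is odd, then $X_2=[t]X_3$. No $u_i$ equals $t$, since otherwise one more flip would give $S\sim S'$. From $(1+[t])(X_2-X_3)=0$ and (1), every character of $H/\mathbb Zt$ kills some $u_i$. By Lemma 12, $u_i\in\{p_i,p_i+t\}$, where the $p_i$ span the four lines of $V[3]$. If $t=0$, then $X_1=P$.

If instead $t\neq0$, use $(1-[t])(X_2+X_3)=0$. By (1), every character with $\chi(t)=\frac12$ has $\chi(u_i)=\frac12$ for some $i$. Choosing such a $\chi$ that kills $p_j$ but not $V[3]$ gives $u_j=p_j+t$. Hence $X_1=[T]P$.

By symmetry, each of the three frames equals $P$ or $[T]P$. So two frames are equal, a contradiction. Together with Lemma 8, this proves Theorem 2. ∎

## 5. Quadruples with parameters

Let $G=V\oplus\mathbb Q^r$. Fix a homomorphism $\nu:G\to\mathbb R$ with kernel $V$. Put $G^+=\{x:\nu(x)>0\}$, and call $|x|=|\nu(x)|$ the *size* of $x$.

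Call $m\in\mathbb Z[G]$ *dyadic* if it agrees on $G^+$ with an integer combination of elements $R(y)$, $y\in G^+$. Note that $R(y)$ depends only on $y+V[2]$. Looking at the terms of least size in such a combination gives:

(D) If $m$ is dyadic and nonzero on $G^+$, then at the least size where it is nonzero on $G^+$, it is invariant under translation by $V[2]$.

Call a pair $(S,S')$ *dyadic* if all its $m_{kl}$ are dyadic. This is an equivalence relation on quadruples. By (4) and (5), the two sides of each move form a dyadic pair.

Call a quadruple *reduced* if no frame contains three distinct points of a coset $y+V[2]\subset G^+$.

**Lemma 13.** If $S$ is not contained in $V$ and $X_k=X_k'$ on $G^+$ for all $k$, then $S\sim S'$.

*Proof.* Let $s$ be an entry with $\nu(s)$ maximal, so $\nu(s)>0$. We may assume $s\in X_2$. By Lemma 5 we may take the coordinates of $S$ and $S'$ to be $(u;s)$ and $(u';s)$.

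Both $u_i$ and $s-u_i$ are entries, so $0\le\nu(u_i)\le\nu(s)$. The same holds for the $u_i'$. Since $X_1=X_1'$ on $G^+$, the $u_i$ of positive size agree with the $u_i'$ of positive size after a permutation. If there are at least three of them, then $\sum u_i=2s=\sum u_i'$ gives $u=u'$.

Otherwise there are exactly two, say $u_1,u_2$, both of size $\nu(s)$. Then $X_3$ restricts to $[s-u_3]+[s-u_4]$ on $G^+$. This determines $u_3,u_4$ up to order. ∎

**Proposition 14.** Let $(S,S')$ be a dyadic pair of reduced quadruples, not both contained in $V$. Then $S$ and $S'$ are connected by equivalences and at most one move (I).

*Proof.* **Step 1.** Suppose that all $m_{kl}$ vanish on $G^+$. Then $X_k-X_k'$ is independent of $k$ there. By Lemma 6(a), no point of $G^+$ lies in all three frames of a quadruple. So $X_k=X_k'$ on $G^+$, and Lemma 13 gives $S\sim S'$. This step does not use reducedness.

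**Step 2.** Otherwise, (D) provides a coset of $V[2]$ in $G^+$ on which the $m_{kl}$ are constant and not all zero. Normalize there. By (6), each point of the coset lies in $X_1$ or in $X_2'\cap X_3'$. Both quadruples are reduced, so we can label the four points so that
$$y,\ y+T\in X_2'\cap X_3',\qquad y+T',\ y+T''\in X_1.$$

Apply Lemma 6 to $S'$. By part (b), the $w_i$ are $T,v,T-v$ for some $v$, so the frames of $S'$ are (3). Entries are nonzero, so $v\ne0,T$. Since $S'$ is reduced, $v\ne T',T''$. Thus
$$2v\neq0.\tag{10}$$

By Lemma 13, $S'$ is equivalent to the left side of a move (I) whose right side is
$$S''=A(y,v,v+T).$$
By (2), (3) and (10), this is a quadruple. By Lemma 7 we may assume $S=A(y,g,h)$. The pair $(S,S'')$ is dyadic, and it remains to prove $S\sim S''$.

**Step 3: comparison of sizes.** Scale $\nu$ so that $|y|=1$. Put $\alpha=|g|$, $\beta=|h|$ and $\gamma=|v|$. We may assume $\alpha\ge\beta$, by exchanging the last two points of both $S$ and $S''$. This replaces $v$ by $v+T$.

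By (2), the sizes in the frames of $S$ are
$$(1,1,\alpha+\beta,\alpha-\beta),\qquad(\alpha,\alpha,\beta+1,|\beta-1|),\qquad(\beta,\beta,\alpha+1,|\alpha-1|).$$
For $S''$, replace both $\alpha$ and $\beta$ by $\gamma$.

Send $\langle x\rangle$ to $\delta_{|x|}$ in the free abelian group on symbols $\delta_t$, $t>0$, with $\delta_0=0$. Even dyadic elements map into the span of the elements $4\delta_t-\delta_{2t}$. Write $\equiv$ for congruence modulo this span, and put
$$F(t)=2\delta_t-\delta_{t+1}-\delta_{|t-1|}.$$
We claim:
$$F(t)\equiv F(t')\ \text{ and }\ t>t'\ge0\quad\Longrightarrow\quad(t,t')=(1,0).\tag{11}$$
Indeed,
$$F(t)-F(t')=(2\delta_t+\delta_{t'+1}+\delta_{|t'-1|})-(2\delta_{t'}+\delta_{t+1}+\delta_{|t-1|})$$
is nonzero, because $\delta_{t+1}$ does not cancel. Its lowest nonzero coefficient is divisible by 4, so all four indices in one bracket are equal. Since $t+1\ne|t-1|$, this is the first bracket. Hence $t'=0$ and $t=1$.

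The dyadic element $X_2-X_3-X_2''+X_3''$ maps to $F(\alpha)-F(\beta)$. So either $\alpha=\beta$ or $(\alpha,\beta)=(1,0)$. In both cases the image of $X_1-X_2$ is congruent to $2\delta_1+F(\alpha)$. The image of $X_1''-X_2''$ is $2\delta_1+F(\gamma)$. By (11),
$$\gamma=\alpha\quad\text{or}\quad\{\alpha,\gamma\}=\{0,1\}.\tag{12}$$

**Step 4.** For $l=2,3$, consider the dyadic element
$$n_l=X_1-X_l-X_1''+X_l''=\big(\langle g+h+T,\ g-h\rangle+X_l''\big)-\big(\langle2v,T\rangle+X_l\big).$$

*Case $\alpha=\beta$.* The sizes in the first bracket are $0,2\alpha,\gamma,\gamma,\gamma+1,|\gamma-1|$. Four of them can be equal and nonzero only if $2\alpha=\gamma=\frac12$, which (12) excludes. The same argument applies to the second bracket, with $\alpha$ and $\gamma$ exchanged. By (D), $n_2$ and $n_3$ vanish on $G^+$. Step 1 gives $S\sim S''$.

*Case $(\alpha,\beta)=(1,0)$.* We show that this cannot occur. Here $\gamma\in\{0,1\}$. On $G^+$, each bracket of $n_2$ has four terms of size 1 and at most one further term, of size 2.

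If $n_2$ were nonzero at size 1, it would be invariant under $V[2]$ there, with sum zero. It would then be negative on a whole coset. That coset would lie in $X_2$, contradicting reducedness. So $n_2$ vanishes at size 1, and by (D) it vanishes on $G^+$.

If $\gamma=1$, it follows that $2v\in X_1''\cap X_2''$. Lemma 6 gives $4v\in X_3''$. But all entries of $X_3''$ have size at most 2, a contradiction.

If $\gamma=0$, it follows that
$$X_2=\langle g+h+T,\ g-h,\ y+v,\ y-v+T\rangle.$$
This frame contains $g+T'$ and $g+T''$. We have $h\ne T',T''$, because $h+T'$ and $h+T''$ are entries of $S$. Therefore
$$\{g+T',\,g+T''\}=\pm\{y+v,\,y-v+T\}.$$
Taking differences gives $2v=0$, contradicting (10). ∎

## 6. Proof of Theorem 1

For $v\in V[N]$, let $\kappa(v)$ be the average of $e(\chi(v))$ over the primitive characters of $V[N]$. It is independent of $N$. If $v$ has order $n$, Möbius inversion shows that the sum over the primitive characters of $V[n]$ is $0$ or $\pm1$. There are at least $n$ such characters, so
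$$|\kappa(v)|\le1/n.\tag{13}$$
Extend $\kappa$ by zero to $G$. For $m\in\mathbb Z[G]$ and $y\in G^+$, define
$$L_m(y)=\sum_{x\in G}\sum_{k\ge1}k^{-2}\,m(x)\,\kappa(kx-y).$$
This is a finite sum of rational numbers, and it involves only points $x\in G^+$.

**Lemma 15.** Suppose that on $G^+$ the positive and negative parts of $m$ have mass at most 8. If $L_m$ vanishes on $G^+$, then $m$ is dyadic.

*Proof.* First, $L_{R(x)}=0$ for $x\in G^+$. Indeed, the terms of $x+V[2]$ with $k$ odd cancel, because primitive characters are nontrivial on $V[2]$. The terms with $k$ even cancel the contribution of $-[2x]$.

Restrict $m$ to $G^+$, and group the sizes that occur into classes modulo powers of 2. Replace each $[x]$ by $\sum_{2^ix'=x}[x']$, with $i$ chosen to reach the least size in its class. The result $m'$ differs from $m$ by a dyadic element, so $L_{m'}=0$. We show that $m'=0$.

Suppose not. Take a maximal set of commensurable sizes occurring in $m'$, and scale them to integers. Their odd parts are distinct. Let $x_0$ be a point of the support whose size has the least odd part. If $x$ is in the support and $k|x|=2^i|x_0|$ with $k\ge1$ and $i\ge0$, then $|x|=|x_0|$.

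Put $f(t)=m'(x_0+t)$ for $t\in V$. Choose $N$ divisible by 6 such that $f$ is supported on $V[N]$. For $i\ge0$ and $u\in V[N]$,
$$0=4^iL_{m'}(2^ix_0+u)=\sum_tf(t)\,\kappa(2^it-u).$$
Fourier inversion in $u$ gives $\hat f(2^i\chi)=0$ for every primitive $\chi$. Every character of $V[N]$ that is nontrivial on $V[p]$ for all odd $p\mid N$ has the form $2^i\chi$. Consequently, for any $t_p\in V[p]$,
$$f\cdot\prod_{p\mid N,\ p\text{ odd}}\big(1-[-t_p]\big)=0.\tag{14}$$

Let $V_{\rm odd}$ be the group of points of odd order. A coset of $V[2^i]$ meets $x_0+V_{\rm odd}$ at most once. So on $V_{\rm odd}$ the positive and negative parts of $f$ still have mass at most 8.

For $p\ge5$, choose $t_p$ different from the $p$-components of the at most 16 points of $V_{\rm odd}$ where $f\neq0$. Evaluating (14) at $0$ then gives $f(t_3)=f(0)\neq0$ for all nine $t_3\in V[3]$. This contradicts the mass bound. ∎

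Call a pair of quadruples in $V$ *sporadic* if they have the same nonconstant cross-ratio but are not connected as in Theorem 1. By Lemma 8, it suffices to show that the sporadic pairs form a computable finite set.

A *family of rank $r$* is a pair $(S,S')$ of 4-tuples in $G=V\oplus\mathbb Q^r$. Its *members* are the pairs $(\phi S,\phi S')$, where $\phi:G\to V$ is a homomorphism restricting to the identity on $V$. Since $V$ is divisible, all pairs in $V$ are members of a single family of rank 8.

We prove by induction on $r$ that every family has finitely many sporadic members. If all eight points lie in $V$, there is only one member. If $S$ or $S'$ is not a quadruple, no member is sporadic. Two cases remain.

**Case 1: $(S,S')$ is dyadic.** We show that no member is sporadic. Let $(\phi S,\phi S')$ be a member consisting of quadruples with nonconstant cross-ratios.

Suppose that $S$ is not reduced. By Lemma 7, $S\sim A(y_1,y_2,y_3)$, where $\sum y_k=0$ and some $y_k$ has infinite order. No $\phi(y_k)$ is zero, since otherwise (2) would give two equal frames of $\phi S$. No $\phi(y_k)$ has order 2, since entries are nonzero. By (5), both $B(y_1,y_2,y_3)$ and its image under $\phi$ are quadruples.

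The entries of $B(y_1,y_2,y_3)$ lie in $\mathbb Zy_1+\mathbb Zy_2$. This group is infinite and has two generators, so its torsion subgroup is cyclic. It does not contain $V[2]$, and hence $B(y_1,y_2,y_3)$ is reduced.

Thus at most one move (II) on each of $S$ and $S'$ produces a dyadic pair of reduced quadruples, not both in $V$. Proposition 14 connects them. Applying $\phi$ to the resulting chain shows that the member is not sporadic.

**Case 2: some $m=m_{kl}$ is not dyadic.** By Lemma 15, there is $y\in G^+$ with $\varepsilon=L_m(y)\ne0$. Fix an integer $M>96/|\varepsilon|$.

Let $\phi$ give a sporadic member. By Lemma 9, the push-forward of $m$ under $\phi$ is null. Multiply (8) by $e(-\chi(\phi y))$ and average over primitive $\chi$. This gives
$$\sum_{x}\sum_{k\ge1}k^{-2}\,m(x)\,\kappa\big(\phi(kx-y)\big)=0.$$
The terms with $kx-y\in V$ sum to $\varepsilon$. We have $\sum|m(x)|\le32$. Among the other terms, those with $k>M$ contribute at most $32/M$ in absolute value. By (13), those where $\phi(kx-y)$ has order greater than $M$ contribute at most $32\zeta(2)/M<64/M$.

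Hence there are $x$ in the support of $m$ and $k\le M$ such that $kx-y\notin V$ and $\phi(kx-y)$ has order at most $M$. Taking a suitable multiple, we find that $\phi$ kills an element $g$ of a fixed finite subset of $\mathbb Q^r\setminus\{0\}$.

For each such $g$, write $\mathbb Q^r=\mathbb Qg\oplus\mathbb Q^{r-1}$. Choose $d\ge1$ such that the eight points lie in $V\oplus\mathbb Z(g/d)\oplus\mathbb Q^{r-1}$. If $\phi(g)=0$, then $\phi(g/d)\in V[d]$. Substituting its $d^2$ possible values gives finitely many families of rank $r-1$. Every sporadic member belongs to one of these, which completes the induction.

Each step is effective. In the proof of Lemma 15, either $m'=0$ and $m$ is dyadic, or a search finds $y$ with $L_m(y)\ne0$. The recursion therefore produces a finite list containing all sporadic pairs. We take this list as $\mathcal E$. ∎

## 7. Consequences and complements

**Proof of Corollary 3.** (a) At the cusp $\infty$, the proof of Lemma 9 shows that $\lambda_S$ has order $(1+1-1-2)/n\ne0$. So it is nonconstant.

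The Regge transformation with $z=\frac1n(1,1)$ sends $S$ to
$$\tfrac1n\big((0,1),(3,1),(-1,-2),(0,2)\big).$$
Up to signs and order this is $S\rho$, where $\rho:(x,y)\mapsto(-y,x-y)$ has order 3 in $\mathrm{SL}_2(\mathbb Z)$. Thus $\rho\in\Delta_S$. But $\frac1n(0,1)\notin\bar S$, so $\rho\notin\Gamma_S$. The sets $\bar S,\bar S\rho,\bar S\rho^2$ are therefore distinct, and the index is at least 3.

(b) If $\mu_S=\mu_{S'}$, then $\lambda_S=\lambda_{S'}$ after reordering $S'$. An equivalence class has at most $4\cdot192$ elements, and each quadruple admits a bounded number of moves. Theorem 1 now bounds the number of possible $S'$. The index $[\Delta_S:\Gamma_S]$ is the number of sets $\bar S\gamma$ with $\mu_{S\gamma}=\mu_S$.

(c) A quadruple of points of odd order is determined by its coordinates, so $W$ acts on such quadruples. The permutation $(a,b,c,d)\mapsto(b,a,d,c)$ acts by flips at 2 and 4. The permutation $(a,b,c,d)\mapsto(c,d,a,b)$ acts as $(13)(24)$. Together with the sign changes, they generate a subgroup of $W$ of order 64 that preserves underlying sets. By Theorem 2, at most $192/64=3$ sets of points of odd order share a nonconstant $\mu_S$. Part (a) shows that the bound is attained. ∎

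**Proof of Corollary 4.** By [BF], all these functions are nonconstant. By Theorem 2, we must count the $W$-orbits of tuples $u\in(H\setminus\{0\})^4$ for which no sum $\pm u_1\pm u_2\pm u_3\pm u_4$ vanishes.

Since $u_i\ne-u_i$, each multiset of classes $\pm u_i$ gives exactly two orbits. We count the multisets by Burnside's lemma for $\mathfrak S_4$.

| Permutation | Number of fixed tuples of classes |
|---|---|
| identity | $(h-1)(h-3)^2(h-5)/16$ |
| each of 6 transpositions | $(h-1)(h-3)(h-5)/8$ |
| each of 8 three-cycles | $(h-1)(h-5)/4$ |
| all others | $0$ |

The first numerator is the number of quadruples in $H$. The second counts $(u,u,v,w)$ with $w\ne\pm v$ and $2u\ne\pm v\pm w$. The third counts $(u,u,u,v)$ with $v\ne\pm u,\pm3u$. Twice the average is $(h^2-1)(h^2-25)/192$. ∎

**Both moves are needed infinitely often.** Let $a,b$ be a basis of $V[\ell]$, where $\ell\ge5$ is prime. In each of (I) and (II), the two sides then have different frames.

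The left side of (II) has only entries of odd order, whereas each side of any move (I) has an entry of order 2. So (II) cannot be omitted.

The odd parts of the frames of the left side of (I) are $\langle b,b,2a,0\rangle$ and twice $\langle a,a,a+b,a-b\rangle$. By (2) and (5), a side of (II) has either three listed entries in one frame with the same odd part up to sign, or a common entry in each pair of frames. Neither holds here, so (I) cannot be omitted.

**Sporadic pairs exist.** Ishii's level 6 identity [I, §3] says that $\lambda_S=\lambda_{S'}$ for
$$S=\tfrac16\big((0,0),(1,1),(1,0),(0,1)\big),\qquad S'=\tfrac16\big((0,0),(4,3),(3,5),(1,4)\big).$$
This function has order $-1/6$ at $\infty$, so it is nonconstant. The frames of $S$ and $S'$ differ. Within each frame of $S$, all entries have the same 2-component, and different frames have different 2-components. By (2), (3) and (5), no move applies to a quadruple equivalent to $S$. Hence $(S,S')\in\mathcal E$.

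**Other fields.** Let $E$ be an elliptic curve over an algebraically closed field, with $j(E)$ transcendental over the prime field. Let $N\ge3$ be invertible in the field, and identify $E[N]$ with $V[N]$.

This gives a generic point of a geometric component of $X(N)$. The cusps of that component are described by the Tate curve [KM, Chapter 10]. The product formula used in Lemma 9 holds on the Tate curve in every characteristic, and gives the same orders at the cusps. The criterion of Lemma 9 is therefore independent of the field.

Consequently, if $S,S'$ are quadruples in $V[N]$ and $\lambda_S$ is nonconstant, they have the same cross-ratio on $E$ if and only if $\lambda_S=\lambda_{S'}$. Theorems 1 and 2 thus hold for $E$, with the same set $\mathcal E$.
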